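\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LS}{\mathcal{L}\mathbb{S}}
\newcommand{\GS}{\mathcal{G}\mathbb{S}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

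\begin{document}

\title{A short proof of the Alves--Saldanha bounds\\
for spaces of locally convex curves on $\Sph^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curve $\gamma$ on $\Sph^3$ is locally convex when
$\det(\gamma,\gamma',\gamma'',\gamma''')>0$. Alves and Saldanha proved that the
two spaces of such curves whose lifted Frenet frames go from the identity to a
lift of $-I$ have more cohomology than the space of generic curves, each in every
other even degree. We give a short proof. The cohomology ring of the space of
generic curves is polynomial, so it suffices to find nonzero classes with square
zero. We detect such classes on $\Sph^2$ with an explicit family of polygons, and
carry them to $\Sph^3$ by a first variation. No theorem on the topology of spaces
of curves on $\Sph^2$ is assumed.
\end{abstract}

\section{Introduction}

Call a smooth curve $\gamma:[0,1]\to\Sph^n$ \emph{locally convex} when
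$\det(\gamma,\gamma',\dots,\gamma^{(n)})>0$ everywhere. Orthonormalizing these
vectors gives the \emph{Frenet frame} $\cF_\gamma(t)\in\SO_{n+1}$. We require
$\cF_\gamma(0)=I$ and let $\tilde\cF_\gamma$ be the lift to $\Spin_{n+1}$ which
starts at the identity. The locally convex curves with $\tilde\cF_\gamma(1)=z$
form the space $\LS^n(z)$. The map $\gamma\mapsto\tilde\cF_\gamma$ includes
$\LS^n(z)$ in the space $\Omega_z$ of all paths from the identity to $z$, which
is a copy of the loop space of $\Spin_{n+1}$.

In $\Spin_4=\Sph^3\times\Sph^3$ the lifts of $-I$ are $(-\one,\one)$ and
$(\one,-\one)$. By the work of M.~Shapiro \cite{Sha93} and Anisov \cite{Ani98},
$\LS^3(-\one,\one)$ is connected, while $\LS^3(\one,-\one)$ consists of a
contractible component and one other component $\LS^3(\one,-\one)_n$. Our purpose
is to reprove the next two theorems. Coefficients for homology and cohomology are
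real throughout.

\begin{Main}[Alves and Saldanha, \cite{AS19}]\label{thA}
We have
\[
\dim H^2(\LS^3(-\one,\one))\ge 3,\qquad \dim H^4(\LS^3(\one,-\one)_n)\ge 4 .
\]
For neither space is the inclusion in $\Omega(\Sph^3\times\Sph^3)$ a homotopy
equivalence.
\end{Main}

A curve on $\Sph^3$ is \emph{generic} when $\gamma,\gamma',\gamma''$ are
everywhere independent. This is enough to define a frame in $\SO_4$, and hence
spaces $\GS^3(z)\supset\LS^3(z)$. Theorem~\ref{thA} comes from the two lowest
degrees of the main result of \cite{AS19}.

\begin{Main}[Alves and Saldanha, \cite{AS19}]\label{thB}
Let $j>0$ be even. Put $z=(-\one,\one)$ if $j\equiv2\pmod 4$ and $z=(\one,-\one)$
if $j\equiv0\pmod4$. Then
\[
\dim H^j(\LS^3(z))\ \ge\ 1+\dim H^j(\GS^3(z)).
\]
\end{Main}

The subject goes back to Little \cite{Lit70}, who found the components of
$\LS^2(\pm\one)$. Saldanha discovered extra cohomology in these spaces
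\cite{Sal09} and later determined their homotopy type \cite{Sal15}. Saldanha and
B.~Shapiro \cite{SS12} showed, in every dimension, that only finitely many final
frames need to be considered. After \cite{AS19}, Alves, Goulart and Saldanha
\cite{AGS22} determined the homotopy type of every $\LS^3(z)$. Their result is
much stronger than Theorem~\ref{thB}, and rests on a stratification and a CW
complex developed over several papers.

The proof in \cite{AS19} starts from certain spheres in $\LS^2(\pm\one)$
constructed in \cite{Sal15}. It lifts them to $\Sph^3$ and shows that the lifts
are null-homotopic among generic curves. This requires an operation which adds
spirals to curves on $\Sph^3$, and a lifting compatible with that operation. We
use the cup product instead, and no null-homotopy is then needed.
Theorem~\ref{thB} will follow from two statements.

\begin{Main}[Saldanha, \cite{Sal09,Sal15}]\label{thC}
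For each $k\ge2$, the group $H^{2k-2}(\LS^2((-\one)^k))$ contains a nonzero class
whose square is zero.
\end{Main}

\begin{Main}\label{thD}
For $\sigma=\pm\one$ there is an injective homomorphism of graded rings
$H^*(\LS^2(\sigma))\to H^*(\LS^3(-\sigma,\sigma))$.
\end{Main}

We prove both in full. In Theorem~\ref{thC} the class is Saldanha's: it counts
intersections with the multiconvex curves of \cite{Sal15}, and the vanishing of
the square was noted for a similar class in \cite{Sal09}. What is new is the
cycle which detects it. This is a product of two spheres of polygons, written
down for all $k$ at once, whose intersection number is found from linear
inequalities. In Theorem~\ref{thD}, the left part of a curve and the idea of
lifting into an open Bruhat cell by a small change of curvature come from
\cite{AS19}. We choose the change so that one formula identifies the cell for
every curve.

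Section~\ref{sec2} fixes notation and states the background that we quote,
Facts~\ref{chop} and~\ref{loop}; both are also quoted in \cite{AS19}.
Theorem~\ref{thC} is proved in Section~\ref{sec3}. Section~\ref{sec4} proves
Theorem~\ref{thD} and deduces Theorems~\ref{thA} and~\ref{thB}.

\section{Basic definitions and known facts}\label{sec2}

Spaces of curves carry the $C^\infty$ topology. As usual, the class of
differentiability does not affect their weak homotopy type; see
\cite[Sections 1 and 2]{SS12}.

\subsection{Spin groups and Frenet equations}

Let $\fa_i=e_{i+1}e_i^T-e_ie_{i+1}^T$. The Frenet equation
\[
\cF'=\cF\,(c_1\fa_1+\dots+c_n\fa_n),\qquad \cF(0)=I,\qquad \gamma=\cF e_1,
\]
identifies locally convex curves with $n$-tuples of smooth positive functions
$c_i$, which we call their \emph{coefficients} \cite[Lemma 2.1]{SS12}. We shall
also solve it for coefficients which are not positive.

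For $n=2$ write $(c_1,c_2)=(v,w)$ and $\cF=(\gamma,\bt,\bn)$, so that
\[
\gamma'=v\bt,\qquad \bt'=-v\gamma+w\bn,\qquad \bn'=-w\bt .
\]
Numerical subscripts on these vectors denote coordinates. Identify $e_1,e_2,e_3$
with the quaternions $\bi,\bj,\bk$, and let $q\in\Sph^3=\Spin_3$ act by
$x\mapsto qx\bar q$. The lifted frame $q(t)$ then satisfies
\begin{equation}\label{quat}
q'=\tfrac12\,q\,(v\bk+w\bi),\qquad q(0)=\one,\qquad \gamma=q\bi\bar q .
\end{equation}
Replace $w$ by $w+su$ and let $\dot q$ be the derivative of the solution in $s$
at $s=0$. Then $(\dot q\bar q)'=\frac12u\,q\bi\bar q$, and so
\begin{equation}\label{var}
\dot q(1)\,\overline{q(1)}=\frac12\int_0^1u\gamma\,dt .
\end{equation}

For $n=3$ identify $e_1,\dots,e_4$ with $\one,\bi,\bj,\bk$. The covering
$\Pi:\Spin_4\to\SO_4$ is $\Pi(z_l,z_r)x=z_lx\bar z_r$. Evaluating
$x\mapsto h_lx-xh_r$ on the basis shows that $\fa_1,\fa_2,\fa_3$ correspond to
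$(h_l,h_r)=\frac12(\bi,-\bi)$, $\frac12(\bk,\bk)$, $\frac12(\bi,\bi)$. Hence the
two components of $\tilde\cF_\gamma=(q_l,q_r)$ solve \eqref{quat} with
\begin{equation}\label{split}
(v_l,w_l)=(c_2,\,c_3+c_1),\qquad (v_r,w_r)=(c_2,\,c_3-c_1).
\end{equation}
The first pair is positive. It defines a locally convex curve on $\Sph^2$ with
lifted frame $q_l$, called the \emph{left part} of $\gamma$ in \cite{AS19}.

\begin{example}\label{cubic}
The constant coefficients $(\sqrt3,2,\sqrt3)$ give the curve
\[
\xi(t)=(\cos^3t,\ \sqrt3\cos^2t\sin t,\ \sqrt3\cos t\sin^2t,\ \sin^3t),
\qquad t\in\R .
\]
The lower left minors of its frame, of orders $1,2,3$, are $\sin^3t$, $\sin^4t$,
$\sin^3t$. By \eqref{split} its lifted frame is
$\Xi(t)=(e^{t(\bk+\sqrt3\,\bi)},e^{t\bk})$. In particular
$\Xi(2\pi)=(\one,\one)$ and $\Xi(-\pi/2)=(-\one,-\bk)$.
\end{example}

\subsection{Open Bruhat cells}

The \emph{open Bruhat cells} are the connected components of the set of
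$z\in\Spin_4$ for which the three lower left minors of $\Pi(z)$ are nonzero. A
unipotent upper triangular matrix $U$ acts on locally convex curves by
$\gamma\mapsto U\gamma/|U\gamma|$. It acts compatibly on frames, by
orthonormalizing $U\cF$, and so on $\Spin_4$. This action fixes the identity and,
by Gaussian elimination, is simply transitive on each open cell (see
\cite[Section 3]{SS12}). Thus, if $E$ is a subset of an open cell and
$\zeta\in E$, the space $\LS^3(E)$ of locally convex curves with final lifted
frame in $E$ is a product:
\begin{equation}\label{prod}
\LS^3(E)\cong E\times\LS^3(\zeta).
\end{equation}

We quote the chopping lemma \cite[Section 6, in particular Proposition 6.4]{SS12};
for its first assertion see also \cite[Theorem 3]{GS21}.

\begin{fact}\label{chop}
Let $z\in\Spin_4$. There is an open cell which contains, just before the final
time, every lifted frame of a locally convex arc that ends at $z$. For $\zeta$ in
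this cell, $\LS^3(\zeta)$ and $\LS^3(z)$ are weakly homotopy equivalent.
\end{fact}

For $\sigma=\pm\one$ consider the open hemisphere
\[
E_\sigma=\{(\sigma,\sigma\eta)\ :\ \eta=a+b\bi+c\bj+d\bk\in\Sph^3,\ d<0\}.
\]

\begin{lemma}\label{hemi}
The spaces $\LS^3(E_\sigma)$ and $\LS^3(-\sigma,\sigma)$ are weakly homotopy
equivalent.
\end{lemma}

\begin{proof}
The matrix $\Pi(\sigma,\sigma\eta)$ of $x\mapsto x\bar\eta$ has lower left minors
$-d$, $c^2+d^2$, $-d$. So the contractible set $E_\sigma$ lies in one open cell.
By Example~\ref{cubic}, the path $(-\sigma,\sigma)\Xi(t)$, $-\pi<t<0$, also lies
in one open cell. The two cells agree, since the path passes through
$(\sigma,-\sigma\bk)\in E_\sigma$. Now apply Fact~\ref{chop} and \eqref{prod}.
\end{proof}

\subsection{The loop space}

\begin{fact}\label{loop}
For $z\in\Spin_4$, the ring $H^*(\Omega_z)$ is polynomial on two generators of
degree $2$, and the inclusion $\GS^3(z)\to\Omega_z$ is a weak homotopy
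equivalence.
\end{fact}

The first assertion follows from \cite[Proposition 3.22 and Theorem 4J.1]{Hat02}
and the K\"unneth formula. The second is an instance of the h-principle
\cite{Gro86}. We use it only to identify the right side of Theorem~\ref{thB}.

The next lemma is proved by the ``phone wire'' argument of \cite{SS12}. We
include it because the statement there concerns homotopy groups.

\begin{lemma}\label{wire}
For $z\in\Spin_4$, the map $H^*(\Omega_z)\to H^*(\LS^3(z))$ is injective.
\end{lemma}

\begin{proof}
It suffices to deform any compact family of paths $\alpha\in\Omega_z$ into
$\LS^3(z)$, for then the inclusion is onto in homology. We may assume that the
paths are smooth, are constant near $0$ and $1$, and vary continuously in
$C^\infty$. For a positive integer $N$ let
$\gamma(t)=\Pi(\alpha(t))\,\xi(2\pi Nt)$. Uniformly over the family,
\[
(2\pi N)^{-i}\gamma^{(i)}(t)=\Pi(\alpha(t))\,\xi^{(i)}(2\pi Nt)+O(1/N),
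\qquad 0\le i\le3,
\]
with no error near the endpoints. So for large $N$ we have $\gamma\in\LS^3(z)$,
and the family $\tilde\cF_\gamma$ is uniformly close, hence homotopic, to the
family $\alpha(t)\,\Xi(2\pi Nt)$. Finally, contract the loop $\Xi(2\pi Nt)$ in
the simply connected group $\Spin_4$.
\end{proof}

\section{Locally convex curves on $\Sph^2$}\label{sec3}

In this section we fix $k\ge2$ and write $\cL=\LS^2((-\one)^k)$ and $m=2k-2$. We
define a class in $H^m(\cL)$, construct a family of polygons, and evaluate the
class on a smoothing of that family.

\subsection{Multiconvex curves}

Let $\cN\subset\cL$ be the closed set of curves which satisfy
\begin{equation}\label{ineq}
\gamma_3(t)\ge0\quad\text{and}\quad\bn_1(t)\ge0\qquad\text{for all }t .
\end{equation}
In words, the curve lies to the left of its initial tangent, and its initial
point lies to the left of all its tangents.

Let $\cU\subset\cL$ be the open set of curves which miss $\pm e_2$. For such a
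curve $\bt_2$ and $\bn_2$ never vanish together. As $\bn_2'=-w\bt_2$, the zeros
of $\bn_2$, among which are $0$ and $1$, are simple. Call $t\in(0,1)$
\emph{marked} if $\bn_2(t)=0$ and $\bn_2'(t)<0$. On $\cU$ the marked times are
locally constant in number and vary continuously. Let $\cU_k$ be the open and
closed subset of $\cU$ where there are exactly $k-1$ of them,
$t_1<\dots<t_{k-1}$, and put
\[
\cM=\cN\cap\cU_k,\qquad
\Phi:\cU_k\to\R^m,\quad
\Phi(\gamma)=\bigl(\gamma_2(t_i),\gamma_3(t_i)\bigr)_{1\le i\le k-1}.
\]
The curves in $\cM$ are the multiconvex curves of multiplicity $k$ of
\cite{Sal15}, but we use only the definition just given.

\begin{lemma}\label{multi}
The set $\cM$ is closed in $\cL$ and is an open subset of $\Phi^{-1}(0)$.
\end{lemma}

\begin{proof}
Let $\gamma\in\cN$ and $t\in(0,1)$. If $\gamma_3(t)=0$, then
$v\bt_3=\gamma_3'=0$ at $t$, so $\bn(t)=\pm e_3$ and $\bn_1(t)=0$. If
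$\bn_1(t)=0$, then $-w\bt_1=\bn_1'=0$ at $t$, so $\gamma(t)=\pm e_1$ and
$\gamma_3(t)=0$. Thus the two functions in \eqref{ineq} have the same zeros, and
the frame is diagonal there. At a zero we have $\gamma_3''=vw\bn_3$ and
$\bn_1''=vw\gamma_1$. These cannot be negative, so both are positive and the
frame is $I$. In particular $\cN\subset\cU$, and therefore $\cM$ is closed.

At a marked time, $\gamma=\bt\times\bn$ gives $\gamma_3=-\bt_2\bn_1$ with
$\bt_2>0$, so \eqref{ineq} forces $\gamma_3=\bn_1=0$. Hence $\Phi$ vanishes on
$\cM$, and for $\gamma\in\cM$ the zeros of $\gamma_3$ and of $\bn_1$ are exactly
$0,t_1,\dots,t_{k-1},1$.

Now consider a curve in $\Phi^{-1}(0)$ close to $\gamma\in\cM$. Its frame is
diagonal at $0$, at $1$ and at its own marked times, so its two functions
\eqref{ineq} vanish there together with their first derivatives. By closeness to
$\gamma$, they have positive second derivatives on fixed intervals around
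$0,t_1,\dots,t_{k-1},1$ and are positive elsewhere. So this curve belongs to
$\cM$.
\end{proof}

By the lemma, $\cV=\cM\cup\{\gamma\in\cU_k:\Phi(\gamma)\ne0\}$ is an open
neighborhood of the closed set $\cM$. Let $\mu\in H^m(\cL)$ be the image of the
orientation class under
\[
H^*(\R^m,\R^m\setminus0)\xrightarrow{\ \Phi^*\ }H^*(\cV,\cV\setminus\cM)
\cong H^*(\cL,\cL\setminus\cM)\longrightarrow H^*(\cL),
\]
where the isomorphism is excision. These maps preserve cup products and
$H^{2m}(\R^m,\R^m\setminus0)=0$, so $\mu^2=0$. It remains to see that $\mu\ne0$.

\subsection{A family of polygons}

To \emph{advance} by $s\ge0$ is to move a frame $F$ along $Fe^{t\fa_1}$,
$0\le t\le s$; the point travels on a great circle. To \emph{turn} by $s\ge0$ is
to move it along $Fe^{t\fa_2}$; the point stays fixed. A \emph{polygon} is a path
of frames which starts at $I$ and consists of finitely many such moves. Since
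$e^{\pi\fa_2}=\mathrm{diag}(1,-1,-1)$ anticommutes with $\fa_1$, we have
\begin{equation}\label{hairpin}
e^{s\fa_1}\,e^{\pi\fa_2}\,e^{s\fa_1}=e^{\pi\fa_2}\qquad\text{for all }s .
\end{equation}
So a turn by $\pi$ can be pulled out into a hairpin of any length. This is a
degenerate form of Little's way of creating loops \cite{Lit70} and of the
grafting in \cite{Sal15}.

On the hemisphere $\gamma_1>0$ we use the central projection
$(X,Y)=(\gamma_2,\gamma_3)/\gamma_1$. A frame becomes a point of the plane with a
heading $\theta$, and $I$ becomes the origin with heading $0$. Segments correspond
to advances, left turns to turns, and turns by $\pi$ to turns by $\pi$. The
vector $\bn$ is a positive multiple of
\begin{equation}\label{normal}
(1,X,Y)\times(0,\cos\theta,\sin\theta)
=(X\sin\theta-Y\cos\theta,\ -\sin\theta,\ \cos\theta).
\end{equation}

Take $x,y\in[0,\infty)^k$ with $\sum x_i=\sum y_i=k$. Consider the plane polygon
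made of $k$ laps, where the $i$th lap starts with heading $0$ and has three
parts:
\begin{itemize}
\item the \emph{ascent}: turn to heading $\pi/4$, move by the vector $x_i(1,1)$,
and turn to heading $\pi$;
\item the \emph{top edge}: move by the vector $(-2,0)$;
\item the \emph{descent}: turn to heading $7\pi/4$, move by the vector
$y_i(1,-1)$, and turn to heading $2\pi$.
\end{itemize}
The position $P_i=(X_i,Y_i)$ after $i$ laps is given by $P_0=0$ and
\begin{equation}\label{step}
P_i-P_{i-1}=(x_i+y_i-2,\ x_i-y_i).
\end{equation}
So $P_k=0$, and the polygon ends with frame $I$.

These polygons are parametrized by a product of two simplices. On its boundary
some ascent or descent is just a turn by $\pi$. We use hairpins to glue copies of
the family across these faces, in the manner of the reflection construction of
\cite{DJ91}. Explicitly, for $a\in\R$ let $s(a)$ be the point of $[0,2\pi]$
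nearest to $a$, and let $\ell(a)=|a-s(a)|$. The set
\[
\Sigma=\{a\in\R^k:\ \ell(a_1)+\dots+\ell(a_k)=k\}
\]
is the boundary of a compact convex body, so it is a $(k-1)$-sphere. Thus
$T=\Sigma\times\Sigma$ is a closed connected orientable manifold of dimension
$m$.

For $p=(a,b)\in T$ define a polygon $\gamma^p$ on the sphere as follows. Take the
plane polygon with $x_i=\ell(a_i)$ and $y_i=\ell(b_i)$. Insert an advance by
$s(a_i)$ just before the $i$th ascent and another just after it. In the same way,
insert two advances by $s(b_i)$ around the $i$th descent.

The insertions do not disturb the rest of the polygon. If $x_i>0$, then
$s(a_i)\in\{0,2\pi\}$, and each inserted advance returns to the frame at which it
began. If $x_i=0$, the ascent is a turn by $\pi$ and \eqref{hairpin} applies. The
same holds for descents. Hence $\gamma^p$ still visits each $P_i$ with heading
$0$, and still performs each ascent with $x_i>0$ and each descent with $y_i>0$.

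Let $p_0\in T$ be the point with all coordinates equal to $-1$. Then
$\gamma^{p_0}$ goes $k$ times around the triangle with vertices $(0,0)$, $(1,1)$,
$(-1,1)$. Shrinking this triangle to the origin leaves a turn by $2\pi k$, so the
lifted frame of $\gamma^{p_0}$ ends at $e^{\pi k\bi}=(-\one)^k$. Since $T$ is
connected, this is true of every $\gamma^p$.

\begin{lemma}\label{unique}
If all the frames of $\gamma^p$ satisfy \eqref{ineq}, then $p=p_0$.
\end{lemma}

\begin{proof}
By \eqref{normal}, in the plane the inequalities read $Y\ge0$ and
$X\sin\theta\ge Y\cos\theta$. At $P_i$ with heading $0$ they give $Y_i=0$. So
$x_i=y_i$ for all $i$, by \eqref{step}. If $x_i>0$, the polygon visits $P_{i-1}$
with heading $\pi/4$ and $P_i$ with heading $7\pi/4$. Then $X_{i-1}\ge0\ge X_i$,
and \eqref{step} gives $x_i\le1$. As $\sum x_i=k$, we conclude that $x_i=y_i=1$
for all $i$.

Each coordinate of $p$ is therefore $-1$ or $2\pi+1$. In the second case the
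polygon runs around a whole great circle from an end of a top edge. There
$\gamma_3>0$, so at the antipodal point $\gamma_3<0$, which is excluded.
\end{proof}

\subsection{Proof of Theorem~\ref{thC}}

We first approximate the polygons by curves in $\cL$. Each polygon has $11k$
moves, whose sizes depend continuously on $p$. Multiply these sizes by fixed bump
functions of integral $1$ with consecutive disjoint supports in $[0,1]$. This
describes $\gamma^p$ by smooth coefficients $v^p,w^p\ge0$ which are continuous in
$p$. For $\eps\in\R$ and $\lambda\in\R^3$, solve \eqref{quat} with
\begin{equation}\label{pert}
v=v^p+\eps,\qquad w=(1+\lambda\cdot\gamma^p)\,w^p+\eps .
\end{equation}
By \eqref{var}, the derivative of $(-1)^kq(1)$ with respect to $\lambda$ at
$(\eps,\lambda)=(0,0)$ is the Gram matrix
\[
\frac12\int_0^1w^p\,\gamma^p(\gamma^p)^T\,dt .
\]
It is positive definite, because the points where $\gamma^p$ turns do not lie on
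one great circle: they include both ends of an edge of slope $1$ and both ends of
an edge of slope $-1$, each of positive length. By the implicit function theorem
and the compactness of $T$, for small $\eps$ there is a continuous
$\lambda(p,\eps)$ such that $\lambda(p,0)=0$ and $q(1)=(-\one)^k$. For small
$\eps>0$ the coefficients \eqref{pert} are then positive. We obtain continuous
maps
\[
h_\eps:T\to\cL,
\]
and as $\eps\to0$ the frames of $h_\eps(p)$ tend to those of $\gamma^p$,
uniformly in $p$ and $t$.

Let $D\subset T$ be a small closed ball around $p_0$ on which all coordinates are
negative. For $p\in D$ nothing is inserted, so $\gamma^p$ is the plane polygon.
The following hold for small $\eps>0$.

\smallskip
(i) \emph{If $p\notin\operatorname{int}D$, then $h_\eps(p)\notin\cM$.}
Otherwise, by compactness, some $\gamma^p$ with $p\ne p_0$ would satisfy
\eqref{ineq}, contrary to Lemma~\ref{unique}.

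\smallskip
(ii) \emph{If $p\in D$, then $h_\eps(p)\in\cV$.}
Indeed, $h_\eps(p)$ is a plane curve of positive curvature whose heading
increases from $0$ to $2\pi k$. By \eqref{normal}, its marked times are those
with $\theta=2\pi i$, $0<i<k$, so it lies in $\cU_k$. Suppose that
$\Phi(h_\eps(p))=0$. The marked times then cut the curve into $k$ closed curves
of total turning $2\pi$, each leaving the origin with heading $0$. Such a curve
is convex and lies to the left of all its tangents. Hence \eqref{ineq} holds and
$h_\eps(p)\in\cM$.

\smallskip
(iii) \emph{The map $\Phi\circ h_\eps:(D,\partial D)\to(\R^m,\R^m\setminus0)$ has
degree $\pm1$.}
The heading of $\gamma^p$, followed continuously, equals $2\pi i$ only while the
polygon is at $P_i$. So, as $\eps\to0$, the maps $\Phi\circ h_\eps$ converge
uniformly on $D$ to
\[
p\longmapsto\Bigl(P_i\big/\sqrt{1+|P_i|^2}\Bigr)_{1\le i\le k-1}.
\]
By \eqref{step}, $(P_1,\dots,P_{k-1})$ is an affine coordinate system on $D$
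centered at $p_0$. The limit is thus an embedding which takes $p_0$ to $0$. It
has degree $\pm1$, and so have all maps uniformly close to it.

\smallskip
By (i), (ii) and excision, the value of $h_\eps^*\mu$ on the fundamental class of
$T$ is the degree in (iii). Hence $\mu\ne0$, and we have already seen that
$\mu^2=0$. \qed

\section{The spaces $\LS^3(-\one,\one)$ and $\LS^3(\one,-\one)$}\label{sec4}

We now carry $\mu$ to $\Sph^3$ and compare it with the classes which come from
the loop space.

\subsection{Proof of Theorem~\ref{thD}}

Taking left parts defines a continuous map $L:\LS^3(E_\sigma)\to\LS^2(\sigma)$.
We show that $L$ has a section over every compact set $K\subset\LS^2(\sigma)$.
Then $L$ is onto in homology, so $L^*$ is injective, and Lemma~\ref{hemi}
finishes the proof.

Each $\gamma\in K$ has $\gamma_3(t)>0$ for small $t>0$, because
$\gamma_3(0)=\gamma_3'(0)=0<\gamma_3''(0)$. Hence
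$\int_0^1\gamma_3e^{A\gamma_3}\,dt$ increases to $+\infty$ with $A$. By
compactness, one value of $A$ makes it positive for all $\gamma\in K$. Put
$u=e^{A\gamma_3}$. If $\gamma$ has coefficients $(v,w)$, let $\hat\gamma$ be the
curve on $\Sph^3$ with coefficients
\[
(c_1,c_2,c_3)=(\eps u,\ v,\ w-\eps u).
\]
For small $\eps>0$ these are positive for all $\gamma\in K$. By \eqref{split},
the left part of $\hat\gamma$ is $\gamma$, and $q_r$ has coefficients
$(v,w-2\eps u)$. So \eqref{var} gives, uniformly on $K$,
\[
q_r(1)=\sigma\Bigl(\one-\eps\int_0^1u\gamma\,dt+O(\eps^2)\Bigr).
\]
The $\bk$-component of the quaternion in parentheses is
$-\eps\int_0^1u\gamma_3\,dt+O(\eps^2)$, which is negative for small $\eps>0$.
Thus $\hat\gamma\in\LS^3(E_\sigma)$, and $\gamma\mapsto\hat\gamma$ is the
required section. \qed

\subsection{Proof of Theorems~\ref{thA} and~\ref{thB}}

Write $j=2k-2$ and $\sigma=(-\one)^k$, so that $z=(-\sigma,\sigma)$ in
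Theorem~\ref{thB}. By Theorems~\ref{thC} and~\ref{thD}, the group $H^j(\LS^3(z))$
contains a nonzero class with square zero. By Fact~\ref{loop} and
Lemma~\ref{wire}, the ring $H^*(\LS^3(z))$ contains a copy of the polynomial ring
$H^*(\Omega_z)\cong H^*(\GS^3(z))$. A polynomial ring has no nonzero element with
square zero, so our class lies outside this copy. This proves Theorem~\ref{thB}.

The groups $H^2(\Omega_z)$ and $H^4(\Omega_z)$ have dimensions $2$ and $3$, and
the contractible component of $\LS^3(\one,-\one)$ contributes nothing to $H^4$.
So the cases $j=2$ and $j=4$ give the two inequalities of Theorem~\ref{thA}.
They also show that neither inclusion induces an isomorphism in cohomology, so
neither is a homotopy equivalence. \qed

\begin{thebibliography}{99}

\bibitem{AGS22} E.~Alves, V.~Goulart and N.~C.~Saldanha,
\emph{Homotopy type of spaces of locally convex curves in the sphere $\Sph^3$},
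arXiv:2205.10928.

\bibitem{AS19} E.~Alves and N.~C.~Saldanha,
\emph{Results on the homotopy type of the spaces of locally convex curves on
$\Sph^3$}, Ann. Inst. Fourier \textbf{69} (2019), 1147--1185; arXiv:1703.02581.

\bibitem{Ani98} S.~S.~Anisov, \emph{Convex curves in $\mathbb{RP}^n$},
Proc. Steklov Inst. Math. \textbf{221} (1998), 3--39.

\bibitem{DJ91} M.~W.~Davis and T.~Januszkiewicz,
\emph{Convex polytopes, Coxeter orbifolds and torus actions},
Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{GS21} V.~Goulart and N.~C.~Saldanha,
\emph{Locally convex curves and the Bruhat stratification of the spin group},
Israel J. Math. \textbf{242} (2021), 565--604; arXiv:1904.04799.

\bibitem{Gro86} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Hat02} A.~Hatcher, \emph{Algebraic Topology},
Cambridge University Press, 2002.

\bibitem{Lit70} J.~A.~Little,
\emph{Nondegenerate homotopies of curves on the unit 2-sphere},
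J. Differential Geom. \textbf{4} (1970), 339--348.

\bibitem{Sal09} N.~C.~Saldanha,
\emph{The homotopy and cohomology of spaces of locally convex curves in the
sphere -- I}, arXiv:0905.2111.

\bibitem{Sal15} N.~C.~Saldanha,
\emph{The homotopy type of spaces of locally convex curves in the sphere},
Geom. Topol. \textbf{19} (2015), 1155--1203.

\bibitem{SS12} N.~C.~Saldanha and B.~Shapiro,
\emph{Spaces of locally convex curves in $\Sph^n$ and combinatorics of the group
$B^+_{n+1}$}, J. Singul. \textbf{4} (2012), 1--22.

\bibitem{Sha93} M.~Z.~Shapiro,
\emph{Topology of the space of nondegenerate curves},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{57} (1993), 106--126.

\end{thebibliography}

\end{document}
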